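\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\brho}{\bar\rho}
\newcommand{\baru}{\bar u}
\newcommand{\bmu}{\bar\mu}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\rel}{\mathrm{rel}}
\renewcommand{\div}{\operatorname{div}}

\title[A short proof of the relative energy identity]
{A short proof of the relative energy identity for Hamiltonian flows
and Korteweg fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

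\begin{abstract}
We give a short proof of the relative energy identity of Giesselmann, Lattanzio
and Tzavaras for Euler flows driven by a functional of the density. The potential
energy is evaluated on a convex combination of the two densities, and its balance
law is differentiated once with respect to the mixing parameter. The second
variation of the energy never appears. Since this step rests on the conservation
of mass, a linear equation, the same proof compares weak and strong solutions of
the Euler-Korteweg system. The energy density is general, no convexity is assumed,
and vacuum is allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a fluid whose density $\rho\ge0$ and velocity $u$ obey
\begin{equation}\label{flow}
\begin{aligned}
\del_t\rho+\div(\rho u)&=0,\\
\del_t u+(u\cdot\nabla)u&=-\nabla\mu(\rho)-\zeta u .
\end{aligned}
\end{equation}
Here $\mu=\delta\cE/\delta\rho$ is the variational derivative of a potential
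energy $\cE(\rho)$, and $\zeta\ge0$ is a friction coefficient. Suppose that the
force derives from a stress, $-\rho\nabla\mu(\rho)=\div S(\rho)$, as it does for
the isentropic Euler, Euler-Poisson, Euler-Korteweg and quantum hydrodynamic
equations. In terms of the momentum $m=\rho u$, \eqref{flow} then implies
\begin{equation}\label{cons}
\begin{aligned}
\del_t\rho+\div m&=0,\\
\del_t m+\div(\rho u\otimes u)&=\div S(\rho)-\zeta m .
\end{aligned}
\end{equation}

Let $(\rho,u)$ and $(\brho,\baru)$ be two solutions. Split each functional $G$ of
the density into its linear part at $\brho$ and a remainder,
\begin{equation}\label{split}
G_\lin:=G(\brho)+G'(\brho)(\rho-\brho),\qquad G(\rho|\brho):=G(\rho)-G_\lin ,
\end{equation}
where $G'(\brho)\psi$ is the derivative in the direction $\psi$. With
$w=u-\baru$, the main result of Giesselmann, Lattanzio and Tzavaras \cite{GLT} is
the identity
\begin{equation}\label{main}
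\frac{d}{dt}\Big(\cE(\rho|\brho)+\int\tfrac12\rho|w|^2\,dx\Big)
+\zeta\int\rho|w|^2\,dx
=\int\nabla\baru:\big(S(\rho|\brho)-\rho\,w\otimes w\big)\,dx .
\end{equation}
They establish it in three forms, each by its own computation: for smooth
solutions and an abstract functional \cite[Sections 2.1--2.3]{GLT}; as an
inequality between a weak and a strong solution of the Euler-Korteweg system
\cite[Theorem 3.2]{GLT}; and as a local balance law for that system
\cite[Appendix B]{GLT}.

We obtain all three from one observation. The mixture
$\rho_\theta=(1-\theta)\brho+\theta\rho$ is transported by $\baru$ up to the flux
$\theta\rho w$. Hence, by the definition of the stress,
\begin{equation}\label{idea}
\frac{d}{dt}\cE(\rho_\theta)
=\int\nabla\baru:S(\rho_\theta)\,dx
+\theta\int\rho w\cdot\nabla\mu(\rho_\theta)\,dx .
\end{equation}
Now $G_\lin$ is the value plus the slope of $\theta\mapsto G(\rho_\theta)$ at
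$\theta=0$, so the balance law of $\cE_\lin$ can be read off from \eqref{idea}.
Subtracting it from the energy balance in the frame moving with $\baru$ gives
\eqref{main}.

The relative energy method goes back to Dafermos \cite{Daf79} and DiPerna
\cite{DiP79}. In its usual form for compressible fluids, one tests the mass
equation with $\mu(\brho)$ and then has to compute $\del_t\mu(\brho)$; see
\cite{FJN} for barotropic fluids and \cite{DFM} for capillary ones. In \cite{GLT}
this produces the second variation of $\cE$. It is eliminated with the help of a
separate identity, the derivative of the stress relation with respect to $\rho$,
and the remaining terms are regrouped into the relative stress. That separate
identity is the closest antecedent of our argument. Here we differentiate the time
integral of \eqref{idea} instead, with three consequences.
\begin{itemize}
\item[(i)] Neither the second variation nor $\del_t\mu(\brho)$ occurs, and their
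existence is not assumed.
\item[(ii)] The linear part of the stress appears already assembled. In the
Korteweg case its constituents are never expanded.
\item[(iii)] The only equation required of $(\rho,m)$ in \eqref{idea} is
$\del_t\rho+\div m=0$, which mollification preserves. Weak solutions therefore
need no new computation.
\end{itemize}
To our knowledge this derivation is new. The energy balance in a moving frame is
standard; see \cite[Section 4.4]{Lions} and \cite[Section 3.1]{FJN}.

A different simplification is due to Bresch, Gisclon and Lacroix-Violet
\cite{BGL}. They treat power-law capillarities through an augmented system and
modulate the energy in other variables. Their relative energy is thus in general
not the one in \eqref{main}, and their method does not address an arbitrary
functional $\cE$.

Section \ref{sec:ham} proves \eqref{main} for an abstract functional. Section
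\ref{sec:kort} checks that the same proof applies to weak solutions of the
Euler-Korteweg system, and Appendix \ref{app:local} gives the local form. No
result of the cited papers is used. We do not revisit the applications to
stability and model convergence in \cite{GLT}.

\section{Hamiltonian flows and mixtures of densities}\label{sec:ham}

We work in the setting of \cite[Section 2]{GLT}. Time ranges over $[0,T]$ and $x$
over $\T^d$ or $\R^d$. In this section all fields are smooth, and on $\R^d$ they
decay enough to permit differentiation under the integral and integration by
parts. Our conventions are $(\nabla\varphi)_{ik}=\del_k\varphi_i$ and
$(\div S)_i=\sum_k\del_kS_{ik}$. We write $\bmu=\mu(\brho)$.

The functionals $\cE$ and $S$ are defined on a subset of a locally convex function
space, such as $C^\infty(\T^d)$. This subset is either open or convex; in the
latter case directional derivatives may be one-sided. We assume the following.
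\begin{itemize}
\item[\textbf{(A1)}] The directional derivatives
$\cE'(\rho)\psi=\langle\mu(\rho),\psi\rangle$ and $S'(\rho)\psi$ exist and are
linear in $\psi$. The quantities $\langle\mu(\rho),\psi\rangle$ and
$\int\nabla\varphi:S'(\rho)\psi\,dx$ are jointly continuous in their arguments.
\item[\textbf{(A2)}] The stress relation $-\rho\nabla\mu(\rho)=\div S(\rho)$ holds,
that is, for all vector fields $\varphi$,
\begin{equation}\label{stress}
\langle\mu(\rho),\div(\rho\varphi)\rangle=-\int\nabla\varphi:S(\rho)\,dx .
\end{equation}
\end{itemize}
These are the hypotheses of \cite{GLT} without the one on the second variation.
The continuity in (A1) justifies the chain rule, which is used formally there.

\subsection{The linear part of the potential energy}

\begin{lemma}\label{lem:pot}
Let $\del_t\brho+\div(\brho\baru)=0$ and $\del_t\rho+\div m=0$, and put
$j=m-\rho\baru$. Then
\begin{equation}\label{pot}
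\cE_\lin\Big|_0^t
=\int_0^t\!\!\int\big(\nabla\baru:S_\lin+j\cdot\nabla\bmu\big)\,dx\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
For small $\theta\ge0$ the density $\rho_\theta=(1-\theta)\brho+\theta\rho$ lies in
the domain of $\cE$, and
\[
\del_t\rho_\theta=-\div(\rho_\theta\baru)-\theta\div j .
\]
By the chain rule and \eqref{stress},
\begin{equation}\label{mix}
\cE(\rho_\theta)\Big|_0^t
=\int_0^t\!\!\int\nabla\baru:S(\rho_\theta)\,dx\,d\tau
-\theta\int_0^t\langle\mu(\rho_\theta),\div j\rangle\,d\tau .
\end{equation}
Add the value of \eqref{mix} at $\theta=0$ to its right derivative at $\theta=0$,
which by (A1) may be taken under the time integral. This turns $\cE(\rho_\theta)$
and $S(\rho_\theta)$ into $\cE_\lin$ and $S_\lin$. The last term is $\theta$ times
a continuous function of $\theta$, so it contributes the time integral of
$-\langle\bmu,\div j\rangle=\int j\cdot\nabla\bmu\,dx$.
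\end{proof}

\subsection{The kinetic energy in a moving frame}

\begin{lemma}\label{lem:kin}
Let $(\rho,m)$ solve \eqref{cons}, let $\baru$ be any vector field, and put
$w=u-\baru$ and $j=m-\rho\baru=\rho w$. Then
\begin{multline}\label{kin}
\int\tfrac12\rho\big(|w|^2-|u|^2\big)\,dx\,\Big|_0^t\\
=\int_0^t\!\!\int\Big(\nabla\baru:\big(S(\rho)-\rho\,w\otimes w\big)
-j\cdot(\del_t+\baru\cdot\nabla)\baru+\zeta\,m\cdot\baru\Big)\,dx\,d\tau .
\end{multline}
\end{lemma}

\begin{proof}
The integrand on the left is $\frac12\rho|\baru|^2-m\cdot\baru$. Test the two
equations in \eqref{cons} with $\frac12|\baru|^2$ and $-\baru$, respectively, and
add. The left-hand side of \eqref{kin} is then the space-time integral of
\[
\rho(\baru-u)\cdot(\del_t+u\cdot\nabla)\baru+\nabla\baru:S(\rho)+\zeta\,m\cdot\baru .
\]
Now substitute $u=\baru+w$.
\end{proof}

\subsection{The relative energy formula}

\begin{theorem}\label{thm:main}
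Assume {\rm(A1)} and {\rm(A2)}. Any two smooth solutions $(\rho,u)$ and
$(\brho,\baru)$ of \eqref{flow} satisfy \eqref{main}.
\end{theorem}

\begin{proof}
Denote the total energy and the relative energy by
\[
\cH=\cE(\rho)+\int\tfrac12\rho|u|^2\,dx,\qquad
\cR=\cE(\rho|\brho)+\int\tfrac12\rho|w|^2\,dx .
\]
Insert $(\del_t+\baru\cdot\nabla)\baru=-\nabla\bmu-\zeta\baru$ in \eqref{kin} and
subtract \eqref{pot}. The left-hand side becomes $(\cR-\cH)\big|_0^t$, and the
terms $j\cdot\nabla\bmu$ cancel. Since $(j+m)\cdot\baru=\rho|u|^2-\rho|w|^2$, we
obtain
\begin{multline}\label{master}
\cR\Big|_0^t+\int_0^t\!\!\int\Big(\zeta\rho|w|^2
-\nabla\baru:\big(S(\rho|\brho)-\rho\,w\otimes w\big)\Big)\,dx\,d\tau\\
=\cH\Big|_0^t+\zeta\int_0^t\!\!\int\rho|u|^2\,dx\,d\tau .
\end{multline}
The right-hand side does not depend on $(\brho,\baru)$, and the left-hand side
vanishes for the choice $(\brho,\baru)=(\rho,u)$. So both sides are always zero,
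which is \eqref{main}.
\end{proof}

\section{Weak solutions of the Euler-Korteweg system}\label{sec:kort}

From now on $x\in\T^d$, $\zeta=0$, and
\[
\cE(\rho)=\int F(\rho,\nabla\rho)\,dx .
\]
The function $F=F(\rho,q)$ is defined on $I\times\R^d$, where $I=[0,\infty)$, or
$I=(0,\infty)$ if $F$ is singular at vacuum. Following \cite{GLT}, we set
\[
s=\rho F_\rho+q\cdot F_q-F,\qquad r=\rho F_q,\qquad H=q\otimes F_q .
\]
We assume only that
\begin{equation}\label{hypF}
F,\ s,\ r,\ H\in C^1(I\times\R^d).
\end{equation}
This holds for every $F\in C^2(I\times\R^d)$. It also holds for
$F=\rho^\gamma+\frac12|q|^2$ with $I=[0,\infty)$ and any $\gamma>1$, although for
$\gamma<2$ this energy has no second derivative at vacuum.

\subsection{The stress and the classes of solutions}

The variational derivative is $\mu=F_\rho-\div F_q$ and the Korteweg stress is
$S=(\div r-s)\mathbb I-H$, where all functions are evaluated at
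$(\rho,\nabla\rho)$. Both are understood as distributions:
\begin{align}
\langle\mu(\rho),\psi\rangle&:=\int\big(F_\rho\psi+F_q\cdot\nabla\psi\big)\,dx,
\label{defmu}\\
\int\nabla\varphi:S(\rho)\,dx
&:=-\int\big(s\div\varphi+r\cdot\nabla\div\varphi+\nabla\varphi:H\big)\,dx .
\label{defS}
\end{align}
Let $\rho:\T^d\to I$, and let $\rho$, $\nabla\rho$, $\varphi$ and $\div\varphi$ be
Lipschitz. The product and chain rules give, almost everywhere,
\[
F_\rho\div(\rho\varphi)+F_q\cdot\nabla\div(\rho\varphi)
=\div(F\varphi)+s\div\varphi+r\cdot\nabla\div\varphi+\nabla\varphi:H .
\]
Integration over $\T^d$ proves the stress relation \eqref{stress} for such $\rho$
and $\varphi$.

\begin{definition}\label{def:sol}
(i) A \emph{weak solution} is a pair $\rho\in C([0,T];W^{1,1})$,
$m=\rho u\in C([0,T];L^1)$, with $\rho\ge0$, that satisfies \eqref{cons} in the
sense of distributions. We require $\rho|u|^2$, $s$, $r$ and $H$ to be integrable
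on $(0,T)\times\T^d$, and the energy
\[
\cH(t)=\int\big(\tfrac12\rho|u|^2+F(\rho,\nabla\rho)\big)\,dx
\]
to be finite at every time. The solution is \emph{dissipative} if
$\cH(t)\le\cH(0)$ for all $t$, and \emph{conservative} if equality holds.

(ii) A \emph{strong solution} is a pair
$(\brho,\baru):[0,T]\times\T^d\to I\times\R^d$ that satisfies \eqref{flow} in the
sense of distributions, such that $\brho$, $\nabla\brho$ and $\baru$ are Lipschitz
and $\nabla\div\baru\in L^\infty$.
\end{definition}

If $I=(0,\infty)$, a weak solution may still vanish. Any convention for the values
of $F,s,r,H$ on $\{\rho=0\}$ will do.

The solutions considered in \cite[Theorem 3.2]{GLT} belong to these classes: the
hypotheses called (H1) and (A) there give (i), and (H2) gives (ii). The
integrability of $s$, $r$ and $H$ is implicit in that theorem, whose conclusion
contains their integrals. We do not need the bound on the third derivatives of
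$\brho$ in (H2).

\begin{remark}
As in the proof in \cite{GLT}, the strong solution satisfies the velocity equation
in \eqref{flow}. This is equivalent to the momentum equation where $\brho>0$, and
it cannot be dropped where $\brho=0$. For example, if $F=\rho^2+\frac12|q|^2$, then
$(\rho,u)=(1,0)$ and $(\brho,\baru)=(0,te_1)$ both solve \eqref{cons}. Their
relative energy increases although $\nabla\baru=0$.
\end{remark}

\subsection{The relative energy estimate}

For $G\in\{F,s,r,H\}$ we write
\[
G_\rel=G(\rho,\nabla\rho)-\bar G-\bar G_\rho\,(\rho-\brho)
-\bar G_q\cdot\nabla(\rho-\brho),
\]
where a bar denotes evaluation at $(\brho,\nabla\brho)$. The relative energy is
\[
\cR(t)=\int\big(\tfrac12\rho|w|^2+F_\rel\big)\,dx,\qquad w=u-\baru .
\]

\begin{theorem}\label{thm:weak}
Assume \eqref{hypF}. Let $(\rho,m)$ be a weak solution and $(\brho,\baru)$ a strong
solution, and put
\begin{equation}\label{defQ}
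Q=\rho\,\nabla\baru:w\otimes w+s_\rel\div\baru
+r_\rel\cdot\nabla\div\baru+\nabla\baru:H_\rel .
\end{equation}
Then, for every $t\in[0,T]$,
\begin{equation}\label{weak}
\cR(t)-\cR(0)+\int_0^t\!\!\int Q\,dx\,d\tau=\cH(t)-\cH(0).
\end{equation}
In particular, $\cR(t)\le\cR(0)-\int_0^t\!\int Q\,dx\,d\tau$ if $(\rho,m)$ is
dissipative, with equality if it is conservative.
\end{theorem}

\begin{proof}
By \eqref{defS}, the identity \eqref{weak} is \eqref{master} with $\zeta=0$. The
latter came from \eqref{kin}, \eqref{pot} and the equation for $\baru$. It
therefore suffices to check that the two lemmas hold at the present regularity.

\emph{Lemma \ref{lem:kin}.} The proof consists of testing \eqref{cons} on $[0,t]$
with $\frac12|\baru|^2$ and $-\baru$, followed by pointwise algebra. Smooth test
functions are admissible up to the endpoints because $\rho,m\in C([0,T];L^1)$.
Extend $\baru$ constantly in time outside $[0,T]$ and mollify it in $(t,x)$. The
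approximations converge uniformly, while their first derivatives and the gradients
of their divergences converge boundedly almost everywhere. All fluxes are
integrable, so dominated convergence applies.

\emph{Lemma \ref{lem:pot}.} Let $(\rho^\eps,m^\eps)$ be the convolution of
$(\rho,m)$ in $x$ with a nonnegative mollifier. Then
$\del_t\rho^\eps+\div m^\eps=0$, with $m^\eps\in C([0,T];C^k)$ and
$\rho^\eps\in C^1([0,T];C^k)$ for every $k$. Put $j^\eps=m^\eps-\rho^\eps\baru$;
both $\div j^\eps$ and its gradient are bounded. For $0\le\theta\le\frac12$ the
density $\rho_\theta=(1-\theta)\brho+\theta\rho^\eps$ takes values in a fixed
compact subset of $I$, and $\rho_\theta$ and $\nabla\rho_\theta$ are Lipschitz in
$(t,x)$. So the chain rule and \eqref{stress} apply, and \eqref{mix} holds with
$j^\eps$ in place of $j$. By \eqref{hypF}, as $\theta\downarrow0$ the difference
quotients of $F,s,r,H$ converge uniformly, and so do the coefficients $F_\rho,F_q$
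in \eqref{defmu}. This justifies the derivative at $\theta=0$.

The velocity equation shows that $\nabla\bmu=-(\del_t+\baru\cdot\nabla)\baru$ is
bounded. Hence, at almost every time, $\bmu$ is a Lipschitz function of $x$ and
$-\langle\bmu,\div j^\eps\rangle=\int j^\eps\cdot\nabla\bmu\,dx$. Thus \eqref{pot}
holds for $(\rho^\eps,m^\eps)$. Each of its terms, read through \eqref{defmu} and
\eqref{defS}, is the integral of an affine function of
$(\rho^\eps,\nabla\rho^\eps,m^\eps)$ with bounded coefficients independent of
$\eps$. This triple converges to $(\rho,\nabla\rho,m)$ in $C([0,T];L^1)$, so
\eqref{pot} holds for $(\rho,m)$.
\end{proof}

\appendix

\section{The local form of the identity}\label{app:local}

Keeping the divergence terms yields the relative energy flux. Let $F$ be smooth,
and let $(\rho,u)$ and $(\brho,\baru)$ be smooth solutions of \eqref{flow} with
$\zeta=0$ and densities in $I$. Any smooth pair with $\del_t\rho+\div m=0$
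satisfies
\[
\del_tF+\div(\mu m+F_q\div m)=m\cdot\nabla\mu .
\]
The stress relation gives $\rho\baru\cdot\nabla\mu=\nabla\baru:S-\div(S^T\baru)$,
and therefore
\begin{equation}\label{localF}
\del_tF+\div\Phi=\nabla\baru:S+(m-\rho\baru)\cdot\nabla\mu,
\qquad \Phi:=\mu m+F_q\div m+S^T\baru .
\end{equation}
Apply \eqref{localF} to
$(\rho_\theta,m_\theta)=(1-\theta)(\brho,\brho\baru)+\theta(\rho,m)$, for which
$m_\theta-\rho_\theta\baru=\theta\rho w$. Replace each term $g(\theta)$ by
$g_\rel:=g(1)-g(0)-g'(0)$; for $F,s,r,H$ this agrees with the earlier notation. The
result is
\[
\del_tF_\rel+\div\Phi_\rel=\nabla\baru:S_\rel+\rho w\cdot\nabla(\mu-\bmu).
\]
The difference of the two velocity equations, multiplied by $\rho w$, gives
\[
\del_t\big(\tfrac12\rho|w|^2\big)+\div\big(\tfrac12m|w|^2\big)
=-\rho\,\nabla\baru:w\otimes w-\rho w\cdot\nabla(\mu-\bmu).
\]
Add the last two equations and use
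$S_\rel=(\div r_\rel-s_\rel)\mathbb I-H_\rel$. With $Q$ as in \eqref{defQ},
\begin{equation}\label{local}
\del_t\big(\tfrac12\rho|w|^2+F_\rel\big)
+\div\big(\tfrac12m|w|^2+\Phi_\rel-r_\rel\div\baru\big)=-Q .
\end{equation}
This is the transport identity of \cite[Appendix B]{GLT}, with the flux called $J$
there written as $\Phi_\rel-r_\rel\div\baru$.

\end{document}
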